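\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title{Hermitian Matrices as Linear Combinations of\\ Three Orthogonal Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakamura showed that every Hermitian matrix of order $n\leq7$ is a real linear combination of three orthogonal projections. Rabanovich found counterexamples for all $n\geq76$ and asked up to which order three projections are enough. We prove that they are enough if and only if $n\leq11$.
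\end{abstract}

\section{Introduction}

The spectral theorem writes a Hermitian matrix of order $n$ as a real linear combination of $n$ orthogonal projections. Far fewer are needed when the projections are not required to commute. Finding the least number is one of the additive problems for special operators surveyed by Wu \cite{Wu1994}.

Nakamura \cite{Nakamura1984} proved in 1984 that four projections suffice in every order, and that three suffice for $n\leq7$. Rabanovich \cite{Rabanovich2016} showed that three do not suffice for any $n\geq76$. His examples are small perturbations of the identity, and his proof combines Weyl's inequalities with the spectral symmetry of a combination of two projections. He asked for the largest order up to which three projections suffice, and conjectured that it is at most $25$ \cite[Concluding remark~2]{Rabanovich2016}. To our knowledge, the best bounds on this order have remained $7$ and $75$.

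We show that the answer is $11$, and that three projections fail in every order $n\geq12$. The counterexamples come from an idea of Pang \cite{Pang2026}, who wrote every real square matrix as a combination of three orthogonal matrices. Pang chooses the third term to be a scalar matrix plus a matrix of rank one, and uses interlacing to give the remainder the paired spectrum of a two-term combination. We run this argument backwards. For a matrix with only one positive eigenvalue, a representation with a single negative term can always be reduced to this rank-one form, and we choose the eigenvalues so that interlacing and pairing conflict. For $n\leq11$ we use the convexity in the solution of Horn's problem \cite{Klyachko1998,KnutsonTao1999} to reduce the question to a short list of explicit decompositions, each of which can be checked by hand.

\section{Preliminaries}

A \emph{projection} is a complex matrix $P$ with $P=P^*=P^2$. For a Hermitian matrix $A$ of order $n$, let $\lambda(A)$ be the vector of its eigenvalues $\lambda_1(A)\geq\cdots\geq\lambda_n(A)$. In a list of eigenvalues, an exponent denotes repetition. Put
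\[
e_k=(1^k,0^{n-k}),\qquad f_k=(0^{n-k},(-1)^k).
\]
For integers $0\leq p,q,r\leq n$, let $\K(p,q,r)\subset\R^n$ be the set of all vectors
\[
\lambda(aP+bQ-cR),
\]
where $a,b,c\geq0$ and $P,Q,R$ are projections on $\C^n$ of ranks $p,q,r$. Define $\K^-(p,q,r)$ in the same way using $cR-aP-bQ$. Passing from $\K$ to $\K^-$ interchanges $e_k$ and $f_k$. If $\lambda(A)$ lies in one of these sets, then unitary conjugation gives a representation of $A$ itself.

The four lemmas of this section are proved in Appendix A. The first is the classical description of two projections; see Halmos \cite{Halmos1969} and Nishio \cite{Nishio1985}.

\begin{lemma}\label{lem:two}
Let $P,Q$ be projections, let $a,b\in\R$, and let $M=aP+bQ$. The space is an orthogonal sum of blocks of dimension one or two, invariant under $P$ and $Q$. On a block of dimension one, $M$ is $0$, $a$, $b$ or $a+b$. On a block of dimension two, $P$ and $Q$ have rank one, and $M$ has trace $a+b$ and determinant $\theta ab$ with $0<\theta<1$. Conversely, every $\theta\in[0,1]$ arises from two rank-one projections on $\C^2$. Moreover:
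\begin{enumerate}
\item[(i)] An eigenvalue $t\notin\{0,a,b,a+b\}$ of $M$ differs from its \emph{partner} $a+b-t$, which is an eigenvalue of the same multiplicity.
\item[(ii)] If $a\geq b\geq0$, all eigenvalues of $M$ lie in $[0,b]\cup[a,a+b]$.
\item[(iii)] If $a=-b>0$ and $u=\rank P-\rank Q\geq0$, the eigenvalues of $M$ consist of $u$ copies of $a$ and a list in $[-a,a]$ that is symmetric about zero.
\end{enumerate}
\end{lemma}

We use two facts about Horn's problem. The triples $(\lambda(X),\lambda(Y),\lambda(X+Y))$, with $X,Y$ Hermitian of order $n$, form a convex polyhedral cone $\mathcal H_n\subset\R^{3n}$ \cite{Klyachko1998,KnutsonTao1999}. Real symmetric $X,Y$ give the same cone \cite[Theorem~3]{Fulton2000}.

\begin{lemma}\label{lem:cone}
The sets $\K(p,q,r)$ and $\K^-(p,q,r)$ are closed convex cones.
\end{lemma}

The next two lemmas supply vectors in these cones. In both we assume
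\[
1\leq p\leq q,\qquad 1\leq r<p+q\leq n.
\]
The blocks behind Lemma \ref{lem:rays}(ii) belong to the known theory of four linearly related projections; see, for example, Popovych \cite{Popovych2009}.

\begin{lemma}\label{lem:rays}
Let $1\leq k\leq n$.
\begin{enumerate}
\item[(i)] The cone $\K(p,q,r)$ contains $e_k$ if $k\in\{p,\,q,\,p+q,\,p-r,\,q-r,\,p+q-r\}$. It contains $f_k$ if $k\in\{r,\,r-p,\,r-q\}$, and also if $r\geq q$ and $k=2r-p-q$.
\item[(ii)] Suppose that $d=|(p+q)-(r+k)|>0$. Of the pairs $(p,q)$ and $(r,k)$, call the one with the smaller sum light and the other heavy. Let $j\geq1$ be an integer. Suppose that the light pair has a member $w=dj$, or that the heavy pair has a member $w=d(j+1)$. If both members of the opposite pair are at least $dj$, then $e_k\in\K(p,q,r)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:mixed}
Let $s\in\{p,q\}$. The cone $\K(p,q,r)$ contains
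\begin{enumerate}
\item[(a)] $e_1+e_{p+q-1}$;
\item[(b)] $e_i+f_j$, if $i-j=s-r$, $1\leq i\leq s$ and $1\leq j\leq n-s$;
\item[(c)] $e_1+e_{p+q-r+s-1}$, if $s\leq r$.
\end{enumerate}
\end{lemma}

\section{Main result}

\begin{lemma}\label{lem:small}
Let $8\leq n\leq11$. Then every Hermitian matrix $A$ of order $n$ is a real linear combination of three projections.
\end{lemma}

\begin{proof}
Choose $\pi,\nu$ with $\pi+\nu=n$ such that the first $\pi$ eigenvalues of $A$ are nonnegative and the last $\nu$ are nonpositive. Replacing $A$ by $-A$ if necessary, we assume $\pi\geq\nu$. Then $\lambda(A)$ is a nonnegative combination of
\[
G=\{e_1,\ldots,e_\pi,f_1,\ldots,f_\nu\}.
\]

The following table records consequences of Lemma \ref{lem:rays}, valid whenever $n\geq p+q$. A nonblank entry in column $k$ means that $e_k\in\K(p,q,r)$. A circle refers to part (i). A letter refers to part (ii) and tells which of $p,q,r,k$ is taken as $w$. The last column lists vectors given by part (i).
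\[
\begin{array}{c|ccccccccccc|l}
(p,q,r)&1&2&3&4&5&6&7&8&9&10&11&\\ \hline
(2,3,4)&\circ&\circ&\circ&q&\circ&&&&&&&f_1,f_2,f_3,f_4\\
(3,4,5)&k&\circ&\circ&\circ&p&q&\circ&&&&&f_1,f_2,f_3,f_5\\
(3,5,4)&\circ&k&\circ&\circ&\circ&r&p&\circ&&&&\\
(3,5,6)&k&\circ&\circ&k&\circ&&q&\circ&&&&f_1,f_3,f_4,f_6\\
(3,5,7)&\circ&k&\circ&p&&&&&&&&f_2,f_4,f_6,f_7\\
(4,5,6)&&k&\circ&\circ&\circ&k&p&q&\circ&&&f_1,f_2,f_3\\
(3,6,7)&k&\circ&\circ&k&p&\circ&&q&\circ&&&f_1\\
(5,5,6)&&k&k&\circ&\circ&k&r&k&p&\circ&&f_1\\
(5,5,4)&\circ&r&k&k&\circ&\circ&r&r&&\circ&&\\
(4,6,5)&\circ&&p&\circ&\circ&\circ&p&&&\circ&&f_1\\
(5,6,7)&&k&k&\circ&\circ&\circ&q&k&p&q&\circ&\\
(5,6,4)&\circ&\circ&r&q&\circ&\circ&\circ&r&r&&\circ&
\end{array}
\]
For example, take the last row and $k=4$. The pair $(5,6)$ is heavy, $d=3$, and $w=q=6$ gives $j=1$. Both members of the opposite pair $(4,4)$ are at least $3$.

We combine cones by the following \emph{subtraction rule}. Let $I,J$ be disjoint subsets of $G$. As long as some $g\in I$ and some $h\in J$ both have positive coefficients in $\lambda(A)$, subtract a multiple of $g+h$ that makes one of these coefficients zero and leaves the other nonnegative. At the end, the remainder involves no member of $I$ or no member of $J$. Consequently, if convex cones $C_1\supset G\setminus I$ and $C_2\supset G\setminus J$ both contain all the sums $g+h$, then $\lambda(A)\in C_1\cup C_2$. Lemma \ref{lem:cone} lets us apply this to the cones above.

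\medskip
\noindent\textbf{Case 1: one cone contains $G$.}
If $\pi\leq7$ and $\nu\leq3$, use $\K(3,4,5)$. If $(\pi,\nu)$ is $(4,4)$ or $(5,4)$, use $\K(2,3,4)$. If $(\pi,\nu)=(8,0)$, use $\K(3,5,4)$.

\medskip
\noindent\textbf{Case 2: $(\pi,\nu)$ is $(5,5)$, $(6,4)$, $(6,5)$ or $(7,4)$.}
Here $n\geq10$, and $n=11$ in the last instance. We need six more vectors. Each is written below as a difference of two diagonals, to which zero coordinates may be added.
\[
\begin{array}{c|c|l|c}
(p,q,r)&\text{vector}&(aP+bQ)-cR&\text{order}\\ \hline
(3,4,5)&e_1+f_4&(1,2,1^4)-(0,2,2^4)&6\\
(3,4,5)&e_5+2f_4&(1^5,2,0^4)-(0^5,2,2^4)&10\\
(3,5,6)&e_4+f_2&(1^4,1^4,0^2)-(0^4,1^4,1^2)&10\\
(3,5,7)&e_4+f_3&(1^4,1^4,0^3)-(0^4,1^4,1^3)&11\\
(3,5,7)&e_4+2f_5&(1^4,2^2,0^5)-(0^4,2^2,2^5)&11\\
(3,5,7)&e_4+2f_1&(1^2,3^2,2^4,0)-(0^2,2^2,2^4,2)&9
\end{array}
\]
In the first five rows, $a=b=1$ and $P,Q$ are diagonal. In the last row, $a=b=2$ and there are two blocks with eigenvalues $3,1$, as Lemma \ref{lem:two} allows. Note also that a convex cone containing $e_i$ and $e_i+2f_j$ contains $e_i+f_j$.

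Let $C_1=\K(3,4,5)$ and $I=\{f_4\}$. Then $C_1$ contains $e_i+f_4$ for $i=1,5$ by the list above, and for $i=2,3$ by Lemma \ref{lem:mixed}(b).

If $\pi\leq6$, let $C_2=\K^-(3,5,6)$ and $J=\{e_2,e_5\}$. The cone $\K(3,5,6)$ contains $e_4+f_2$ by the list and $e_4+f_5$ by Lemma \ref{lem:mixed}(b). Hence $C_2$ contains $f_4+e_2$ and $f_4+e_5$.

If $\pi=7$, let $C_2=\K^-(3,5,7)$ and $J=\{e_1,e_3,e_5\}$. The last three rows of the list show that $C_2$ contains $f_4+e_i$ for $i=1,3,5$. In both situations the subtraction rule applies.

\medskip
\noindent\textbf{Case 3: $\pi=8$ and $\nu\geq1$, or $\pi=9$, or $\pi=11$.}
Apply the subtraction rule with $I=\{e_1\}$ and the following data.
\[
\begin{array}{l|c|c|c}
&C_1&C_2&J\\ \hline
\pi=8,\ 1\leq\nu\leq3&\K(4,5,6)&\K(3,5,6)&\{e_6,f_2\}\\
\pi=9,\ \nu\leq2&\K(4,5,6)&\K(3,6,7)&\{e_7,f_2\}\cap G\\
\pi=11,\ \nu=0&\K(5,6,7)&\K(5,6,4)&\{e_{10}\}
\end{array}
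\]
The required sums lie in both cones of their row by Lemma \ref{lem:mixed}. Part (b) gives $e_1+f_2$, part (c) gives $e_1+e_6$ and $e_1+e_7$, and part (a) gives $e_1+e_{10}$.

\medskip
\noindent\textbf{Case 4: $\pi=10$.}
Here $\nu\leq1$. The cones $\K(5,5,6)$, $\K(4,6,5)$ and $\K(5,5,4)$ all contain $e_1+e_9$ by Lemma \ref{lem:mixed}(a). They also contain $e_1+e_8$: the first two by Lemma \ref{lem:mixed}(c), and the third because it contains $e_1$ and $e_8$.

Subtract with $I=\{e_1\}$ and $J=\{e_8,e_9\}$. If the remainder does not involve $e_1$, then $\lambda(A)\in\K(5,5,6)$. Otherwise it involves neither $e_8$ nor $e_9$. In that event, subtract a multiple of $e_2+f_1$, which lies in the last two cones by Lemma \ref{lem:mixed}(b). If the new remainder does not involve $e_2$, then $\lambda(A)\in\K(4,6,5)$. If it does not involve $f_1$, then $\lambda(A)\in\K(5,5,4)$.

The four cases cover all pairs $\pi\geq\nu$ with $8\leq\pi+\nu\leq11$.
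\end{proof}

\medskip

We turn to the counterexamples. For $n\geq4$, consider the matrix of order $n$
\[
B_n=\diag(9,0,\ldots,0,-1,-1,-6).
\]
Its trace is $1$. The next lemma is the reduction to a rank-one update.

\begin{lemma}\label{lem:rank-one}
Let $R$ be a projection of rank $r$, let $c\geq0$, and suppose that $M=B_n+cR$ is positive semidefinite. Then $\rank M\leq r+1$. If $r\geq4$, the eigenvalues of $M$ are
\[
\mu,\ \underbrace{c,\ldots,c}_{r-4},\ x,\ c-1,\ y,\ z,
\]
up to adding or deleting zeros, where
\begin{equation}\label{eq:interlace}
\mu\geq c\geq x\geq c-1\geq y\geq c-6\geq z\geq0,
\qquad
\mu+x+y+z=3c+2.
\end{equation}
\end{lemma}

\begin{proof}
The rank bound follows from $0\leq M\leq\diag(9,0,\ldots,0)+cR$.

Let $r\geq4$. By adding a coordinate on which $B_n$ and $R$ vanish, we may assume that $\ker R\neq0$. Choose a subspace $V$ of codimension one in $\ker R$ whose vectors have first coordinate zero. For $v\in V$,
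\[
0\leq v^*Mv=-|v_{n-2}|^2-|v_{n-1}|^2-6|v_n|^2,
\]
so $B_nv=0$. Thus $B_n$ and $R$ both vanish on $V$. The space $V^\perp$ has dimension $r+1$, and on it $R=I-ww^*$ for a unit vector $w$. On this space,
\[
M=(B_n+cI)-cww^*,
\]
and $B_n+cI$ has eigenvalues $c+9$, then $c$ repeated $r-3$ times, then $c-1,c-1,c-6$. Interlacing for a rank-one update \cite[Section~4.3]{HornJohnson2013} gives the list and the inequalities. The equation in \eqref{eq:interlace} is $\tr M=1+rc$.
\end{proof}

\medskip

\begin{lemma}\label{lem:obstruction}
Let $n\geq4$, let $a,b,c\geq0$, and let $P,Q,R$ be projections of ranks $p,q,r$. The identity $B_n=aP+bQ-cR$ is impossible under each of the following conditions:
\begin{enumerate}
\item[(i)] $aP=0$ or $bQ=0$;
\item[(ii)] $a+b=c$;
\item[(iii)] $p,q\geq2$ and $p+q\geq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume the identity, and let $M=aP+bQ=B_n+cR$.

\medskip
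\noindent\textbf{Condition (i).}
We may suppose that $B_n=aP-cR$. Then $a\geq9$ and $c\geq6$. Apply Lemma \ref{lem:two} to $P$ and $R$. A block of dimension two carries one positive and one negative eigenvalue, so there is at most one such block. Hence one of the eigenvalues $-1$ lies on a block of dimension one, which forces $a-c=-1$. A block of dimension two would now have eigenvalues $9$ and $-10$, so there is none. It follows that $a=9$ and $c=10$. But the eigenvalue $-6$ is not among $0,9,-10,-1$.

\medskip
\noindent\textbf{Condition (ii).}
Adding a coordinate on which $P=Q=R=1$ replaces $B_n$ by $B_{n+1}$, up to a permutation. We may therefore assume $r\geq4$ and use Lemma \ref{lem:rank-one}. Since $\mu\leq a+b=c$, relation \eqref{eq:interlace} gives
\[
z\geq(3c+2)-c-c-(c-1)=3.
\]
Thus $1$ is not an eigenvalue of $M$, whereas $c-1$ is. By Lemma \ref{lem:two}(i), we have $\{a,b\}=\{1,c-1\}$. The eigenvalue $z\in[3,c-6]$ then lies strictly between $a$ and $b$, contrary to Lemma \ref{lem:two}(ii).

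\medskip
\noindent\textbf{Condition (iii).}
By (i), we may suppose that $a\geq b>0$. Then $\rank M\geq\max(p,q)\geq5$, so $r\geq4$ and Lemma \ref{lem:rank-one} describes the spectrum of $M$. Only $\mu$ can exceed $c$. Since $M\geq aP$ and $p\geq2$, we get $a\leq c$. Put $S=a+b$. We have $S\geq\mu\geq c$, and $S\neq c$ by (ii). Hence
\[
0<S-c\leq b\leq a\leq c.
\]
The matrix $M$ acts as $S$ on $\ran P\cap\ran Q$, so this intersection has dimension at most one. Therefore
\[
9\leq p+q=\rank M+\dim(\ran P\cap\ran Q)\leq r+2.
\]
Thus $r\geq7$, and $c$ is an eigenvalue of multiplicity at least three.

We claim that
\begin{equation}\label{eq:S}
S-c\geq c-1.
\end{equation}
If $a=c$, the eigenvalue $c-1$ is less than $a$, so it is at most $b=S-c$ by Lemma \ref{lem:two}(ii). If $a<c$, the partner $S-c$ of $c$ is a positive eigenvalue of multiplicity at least three, while only $y$ and $z$ can lie in $(0,c-1)$. This proves \eqref{eq:S}.

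By Lemma \ref{lem:two}(i), taking partners matches the eigenvalues in $(0,S-c)$ with those in $(c,S)$. So there is exactly one eigenvalue in $(0,S-c)$ if $c<\mu<S$, namely $S-\mu$, and there is none if $\mu\in\{c,S\}$.

Suppose first that $y<S-c$. Then $z=0$, and $y$ is $0$ or $S-\mu$. Hence
\[
\mu+x+y+z\leq S+c\leq3c,
\]
contrary to \eqref{eq:interlace}.

Suppose next that $y\geq S-c$. By \eqref{eq:interlace} and \eqref{eq:S}, we have $y=c-1$ and $S=2c-1$. Therefore
\[
\mu+z=2c+3-x\in[c+3,c+4].
\]
On the other hand, $z\leq c-6<S-c$. If $z>0$, then $\mu+z=S$. If $z=0$, no eigenvalue lies in $(0,S-c)$, so $\mu\in\{c,S\}$. In either event $\mu+z\in\{c,2c-1\}$. Since $c\geq6$, neither number lies in $[c+3,c+4]$.
\end{proof}

\medskip

\begin{lemma}\label{lem:large}
Let $n\geq12$. For all sufficiently small $\varepsilon>0$, the matrix
\[
A_\varepsilon=B_n+\varepsilon\diag(n,n-1,\ldots,1)
\]
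is not a real linear combination of three projections.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1/3$, the eigenvalues of $A_\varepsilon$ are simple. Of these, $n-3$ are positive and three are negative. Any representation by three projections therefore has one of the forms
\[
aP+bQ-cR,\qquad cR-aP-bQ\qquad(a,b,c\geq0).
\]
Suppose that representations exist along a sequence $\varepsilon\to0$. On a subsequence, the form and the ranks $p,q,r$ are constant.

The matrix $A_\varepsilon$ is scalar on $\ran P\cap\ran R\cap\ker Q$, a space of dimension at least $p+r-q-n$. The same holds with $P$ and $Q$ interchanged. Since the eigenvalues are simple,
\begin{equation}\label{eq:ranks}
p+r-q-n\leq1,\qquad q+r-p-n\leq1.
\end{equation}
Counting positive eigenvalues gives $p+q\geq n-3$ for the first form, and $r\geq n-3$ for the second.

The cones in Lemma \ref{lem:cone} are closed. Hence $B_n$ has a representation of the same form and with the same ranks. From now on, $a,b,c,P,Q,R$ refer to this representation of $B_n$.

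\medskip
\noindent\textbf{Case 1: $B_n=aP+bQ-cR$.}
We may assume $p\leq q$. Since $p+q\geq9$, Lemma \ref{lem:obstruction}(i) and (iii) give $a,b>0$ and $p=1$. Thus $q\geq n-4$. Lemma \ref{lem:rank-one} gives $q\leq\rank(aP+bQ)\leq r+1$. Therefore
\[
q+r-p-n\geq2q-2-n\geq n-10\geq2,
\]
contrary to \eqref{eq:ranks}.

\medskip
\noindent\textbf{Case 2: $B_n=cR-aP-bQ$.}
Here $c\geq9$ and $\rank(I-R)\leq3$. For $M=aP+bQ$, we have
\[
M-cI=-B_n-c(I-R).
\]
This matrix has at most three positive and at most four negative eigenvalues. So $c$ is an eigenvalue of $M$ of multiplicity at least $n-7\geq5$, and every other eigenvalue has multiplicity at most four. Lemma \ref{lem:two}(i) gives $c\in\{a,b,a+b\}$.

If $c=a+b$, then $B_n=a(I-P)+b(I-Q)-c(I-R)$, which Lemma \ref{lem:obstruction}(ii) excludes. By symmetry, we may thus assume $c=a$. Put
\[
N=c(R-P)=B_n+bQ,\qquad u=r-p.
\]
Taking traces gives $uc=1+qb$, so $u\geq1$. From $N\leq B_n+bI$ we obtain
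\begin{equation}\label{eq:N}
\lambda_1(N)\leq9+b,\qquad\lambda_2(N)\leq b,\qquad\lambda_n(N)\leq b-6.
\end{equation}
By Lemma \ref{lem:two}(iii), the first $u$ eigenvalues of $N$ equal $c$, and the others are symmetric about zero.

Suppose that $u=1$. Then \eqref{eq:ranks} gives $q\geq2r-n-2\geq n-8\geq4$. Hence $1+4b\leq c\leq9+b$, so $b\leq8/3$. But $\lambda_2(N)=-\lambda_n(N)$, so \eqref{eq:N} gives $6-b\leq b$, that is, $b\geq3$. This is a contradiction.

Suppose that $u\geq2$. Then $c\leq b$ by \eqref{eq:N}, and $uc=1+qb$ forces $u\geq q+1$. The matrix $N=B_n+bQ$ has at most $q+1$ positive eigenvalues. Thus the symmetric part of its spectrum consists of zeros, and $N=cE$ for a projection $E$. Then $B_n=cE-bQ$, which Lemma \ref{lem:obstruction}(i) excludes.
\end{proof}

\medskip

\begin{theorem}\label{thm:main}
Every Hermitian matrix of order $n$ is a real linear combination of three orthogonal projections if and only if $n\leq11$. The same holds for real symmetric matrices and real orthogonal projections.
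\end{theorem}

\begin{proof}
For $n\leq7$, three projections suffice by Nakamura's theorem \cite{Nakamura1984}. Lemma \ref{lem:small} treats $8\leq n\leq11$, and Lemma \ref{lem:large} gives a counterexample for every $n\geq12$.

These counterexamples are real. Conversely, let a real symmetric matrix $A$ equal $X+Y+Z$, where each summand is a real multiple of a complex projection. Apply the real form of Horn's cone to the sums $X+Y$ and $(X+Y)+Z$. After real orthogonal conjugations, we obtain real symmetric matrices with the spectra of $X,Y,Z$ and with sum $A$. Each is a multiple of a real projection.
\end{proof}

\medskip

\begin{corollary}\label{cor:classification}
Let $m(n)$ be the least integer such that every Hermitian matrix of order $n$ is a real linear combination of $m(n)$ orthogonal projections. Then
\[
m(1)=1,\qquad m(2)=m(3)=2,\qquad m(n)=3\quad(4\leq n\leq11),\qquad m(n)=4\quad(n\geq12).
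\]
\end{corollary}

\begin{proof}
A multiple of a projection has at most one distinct nonzero eigenvalue, so $m(n)\geq2$ for $n\geq2$. The spectral theorem then gives $m(1)=1$ and $m(2)=2$.

Let $n=3$. After a change of sign, assume $\lambda_2\geq0$. Put $a=\lambda_2$ if $\lambda_3\geq0$, and $a=\lambda_1$ otherwise. Let $t,t'$ be the other two eigenvalues, and put $b=t+t'-a$. Since $ab-tt'=-(a-t)(a-t')$, the number $tt'$ lies between $0$ and $ab$. By Lemma \ref{lem:two}, the eigenvalues $t,t'$ arise on a two-dimensional block of some $aP+bQ$, and $a$ arises on a one-dimensional block. Hence $m(3)=2$.

Let $n\geq4$, and suppose that $aP+bQ$ has $n$ rationally independent eigenvalues. The traces of its blocks are then rationally independent and belong to $\{0,a,b,a+b\}$. So there are at most two blocks. Both must have dimension two and trace $a+b$, a contradiction. Hence $m(n)\geq3$.

Finally, $m(n)\leq4$ for all $n$ by Nakamura \cite{Nakamura1984}, and Theorem \ref{thm:main} decides between three and four.
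\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:two}]
The block decomposition is the finite-dimensional two-subspace theorem \cite{Halmos1969}. On a block of dimension two, $P$ and $Q$ project onto lines at an angle $\varphi\in(0,\pi/2)$. For two lines at any angle $\varphi$, the trace of $M$ is $a+b$ and its determinant is $ab\sin^2\varphi$. This gives the statements about $\theta=\sin^2\varphi$.

The characteristic polynomial on such a block is $t^2-(a+b)t+\theta ab$. For $0<\theta<1$, its roots are distinct unless $a=b=0$. Their sum is $a+b$, and the set $\{0,a,b,a+b\}$ is invariant under $t\mapsto a+b-t$. This proves (i).

If $a\geq b>0$, the polynomial is positive at $0$ and $a+b$ and negative at $b$ and $a$. This proves (ii), the case $b=0$ being clear.

If $a=-b$, each block of dimension two has opposite eigenvalues in $[-a,a]$ and contributes equally to the two ranks. Among the other blocks, those with eigenvalue $a$ outnumber those with eigenvalue $-a$ by $u$. This proves (iii).
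\end{proof}

\medskip

\begin{proof}[Proof of Lemma \ref{lem:cone}]
A vector $\lambda$ lies in $\K(p,q,r)$ exactly when there are $a,b,c\geq0$ and $\mu\in\R^n$ with
\[
(ae_p,be_q,\mu)\in\mathcal H_n,\qquad(\mu,cf_r,\lambda)\in\mathcal H_n.
\]
Indeed, the two matrices with spectrum $\mu$ can be identified by a unitary conjugation. These conditions define a polyhedral cone in the variables $(a,b,c,\mu,\lambda)$. Its image $\K(p,q,r)$ under a linear map is again a polyhedral cone, hence closed and convex. The linear map $\lambda\mapsto(-\lambda_n,\ldots,-\lambda_1)$ carries it onto $\K^-(p,q,r)$.
\end{proof}

\medskip

\begin{proof}[Proof of Lemma \ref{lem:rays}]
For (i), use diagonal projections. With disjoint or nested supports, the vectors $e_k$ come from
\[
P,\quad Q,\quad P+Q,\quad P-R,\quad Q-R,\quad P+Q-R,
\]
and the first three vectors $f_k$ come from $-R$, $P-R$ and $Q-R$. If $r\geq q$, let the support of $R$ be the union of the supports of $P$ and $Q$. Then $\lambda(P+Q-2R)=f_{2r-p-q}$.

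For (ii), we first construct two families of projections satisfying
\begin{equation}\label{eq:four}
X+Y=Z+\gamma W.
\end{equation}
By unitary conjugation, it is enough to give the two sides the same spectrum. By Lemma \ref{lem:two}, if $a,b>0$ and $0<t<\min(a,b)$, then $t$ and $a+b-t$ are the eigenvalues of a combination of two rank-one projections on $\C^2$ with coefficients $a,b$.

For the \emph{light block}, let $h=1/j$ and $\gamma=1+h$. Take the $2j-1$ numbers
\[
2,\qquad ih,\quad2-ih\qquad(1\leq i\leq j-1).
\]
Grouped in this way, they form the spectrum of $X+Y$ with $\rank X=\rank Y=j$. They can also be grouped into the pairs $(ih,\,2-(i-1)h)$ for $1\leq i\leq j-1$, each with sum $1+\gamma$, and the single number $\gamma$. So they form the spectrum of $Z+\gamma W$ with $\rank Z=j-1$ and $\rank W=j$.

For the \emph{heavy block}, let $h=1/(j+1)$ and $\gamma=1-h$. The $2j$ numbers
\[
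ih,\quad2-ih\qquad(1\leq i\leq j)
\]
form the spectrum of $X+Y$ with $\rank X=\rank Y=j$. They can also be grouped into the pairs $(ih,\,2-(i+1)h)$ for $1\leq i\leq j-1$, each with sum $1+\gamma$, and the single numbers $\gamma$ and $1+\gamma$. So they form the spectrum of $Z+\gamma W$ with $\rank Z=j$ and $\rank W=j+1$.

Now let $(w,z)$ be the pair containing $w$, and let $(x,y)$ be the opposite pair. Take $d$ copies of the light or the heavy block, according to the type of $(w,z)$. Add $x-dj$ coordinates with $X=Z=1$ and $Y=W=0$. Add $y-dj$ coordinates with $Y=Z=1$ and $X=W=0$. Then \eqref{eq:four} still holds, and $X,Y,W$ have ranks $x,y,w$.

In the light case, $\rank Z=x+y-dj-d=z$ and the dimension is $x+y-d$. In the heavy case, $\rank Z=x+y-dj=z$ and the dimension is $x+y$. In both cases the dimension is the sum of the light pair, which is at most $p+q\leq n$. Extend the four projections by zero to $\C^n$.

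Rename them $P,Q,R,E$, according to the roles of $x,y,z,w$ among $p,q,r,k$. Then \eqref{eq:four} is the relation $P+Q=R+E$ with one term multiplied by $\gamma>0$. Solving for $E$ shows that $e_k\in\K(p,q,r)$.
\end{proof}

\medskip

\begin{proof}[Proof of Lemma \ref{lem:mixed}]
Again all projections are diagonal. We treat $s=p$; for $s=q$, interchange $P$ and $Q$.

For (a), let the supports of $P$ and $Q$ share one coordinate, and take $P+Q$.

For (b), let the supports of $P$ and $R$ share $p-i=r-j$ coordinates, and take $P-R$. This uses $p+j\leq n$ coordinates.

For (c), let $P$ and $Q$ have disjoint supports. Let the support of $R$ consist of $p-1$ coordinates from that of $P$ and $r-p+1\leq q$ coordinates from that of $Q$. Then $2P+Q-R$ has one eigenvalue $2$, exactly $2p+q-r-2$ eigenvalues $1$, and no other nonzero eigenvalues. Its spectrum is $e_1+e_{2p+q-r-1}$.
\end{proof}

\end{document}
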